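\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}
\newcommand{\Wt}{\widetilde{\cal W}}
\newcommand{\A}{{\cal A}}
\newcommand{\pa}{\partial}
\newcommand{\Qt}{Q_{top}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{15mm}
\begin{center}
{\Large STRING EMBEDDINGS FOR LINEAR AND\\[2mm] NONLINEAR GAUGE ALGEBRAS}
\end{center}
\vspace{15mm}
\centerline{\bf Abstract}
\medskip

We give a necessary and sufficient condition for one string theory to become,
after Goldstone fields are added, a vacuum of another with a larger freely
generated gauge algebra. The equivalence is proved at the quantum level, to all
orders in these fields, by a similarity transformation. It follows that a linear
algebra can be broken to any closed subset of its generators, and that every
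bosonic string background is a vacuum of every $W$-string in this class. The
$W_N$ strings with $N\geq3$, on the other hand, do not embed in one another in
this way. We also prove that the critical $W_N$ algebra has a BRST operator for
every $N$, unique up to similarity.
\end{titlepage}

A string theory is usually specified by the algebra gauged on its world sheet,
and a vacuum by the matter system that realizes this algebra. The distinction is
not sharp, since a theory with a small algebra may reappear as a vacuum of a
theory with a larger one. A search for a universal string theory must therefore
decide which algebras are related in this way.

The first examples, $N=0\to1\to2$, are due to Berkovits and Vafa~\cite{BV}, and
similarity transformations proving the equivalences were given in
refs.~\cite{IK}. Bastianelli, Ohta and Petersen embedded the $N=2$ superstring in
the large $N=4$ one~\cite{BOP}, and then extended the hierarchy to all
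$N$~\cite{HIER}. The small $N=4$ superstring was included in ref.~\cite{OS}, and
a hierarchy of linearized $w_N$ strings was found in ref.~\cite{KST}. The
mechanism has been traced to induced representations~\cite{FO} and to nonlinear
realizations~\cite{NL}. The latter give the classical currents, to which quantum
corrections have been added case by case.

Much less is known for nonlinear algebras, a problem raised at the end of
ref.~\cite{BOP}. Berkovits, Freeman and West~\cite{BFW} conjectured that the
bosonic string embeds in any string whose algebra contains the Virasoro algebra.
Their construction for $W_3$ and $W_{2,s}$ uses a nonlocal transformation. The
local embedding in the critical $W_3$ string of ref.~\cite{LPSX} requires matter
of the special form $c=28-2$, and its quantum similarity transformation was
computed to second order (see also refs.~\cite{BO}). For general $W_N$ even the
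BRST operator has, to our knowledge, been missing. It has been calculated for
quadratic algebras and for low rank~\cite{WBRST}, while the general construction
of Dhillon~\cite{DH} gives a pairing between categories of modules rather than an
operator built from ghosts.

Here we treat linear and nonlinear algebras together. To each gauge algebra we
attach a dual algebra, its commutant in a realization where all generators are
broken. We show that BRST operators correspond to one-dimensional
representations of the dual (statement A below), and that embeddings of strings
correspond to inclusions of duals (statement B). This gives the embeddings for
all pairs of linear algebras (statement C). For freely generated $W$-algebras it
proves the conjecture of ref.~\cite{BFW} and gives the missing BRST operators
(statement D). It also rules out a hierarchy of Goldstone vacua
$W_3\to W_4\to\cdots$ (statement E). The dual is modelled on the commuting left
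and right actions in chiral differential operators on a group and in their
Virasoro analogue~\cite{CDO}. The order by order arguments are those of
homological perturbation theory~\cite{HT}.

Let us first specify the algebras. We write $u_{(k)}v$ for the coefficient of
$(z-w)^{-k-1}$ in the operator product (OPE) $u(z)v(w)$. A {\it gauge algebra}
$\W$ is a vertex superalgebra, graded by spin and freely generated by finitely
many currents $W_a$ of spins $h_a$. Thus the ordered normal products of the
$\pa^kW_a$ form a basis. Central terms have fixed numerical values. As in
ref.~\cite{DK}, we assume that the $W_a$ have positive integer {\it degrees}
$d_a$ such that
\begin{equation}
\deg\,(W_{a(k)}W_b)<d_a+d_b\qquad(k\geq0).
\label{deg}
\end{equation}
The degree of a monomial is the sum of the degrees of its factors, derivatives
not counting, and the degree of a sum is that of its highest terms. For a linear
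algebra we may take $d_a=1$, whatever the spins. We call $\W$ a
{\it $W$-algebra} if all $2h_a$ are positive integers and one generator is a
stress tensor $T$. We then use $d_a=2h_a$ or, if no spin is below one,
$d_a=2h_a-1$. Both satisfy (\ref{deg}) by counting spins.

For each generator we introduce Goldstone fields $(\eta_a,\xi^a)$ with the
statistics of $W_a$ and ghosts $(b_a,c^a)$ with the opposite statistics,
\begin{equation}
\eta_a(z)\xi^b(w)\sim\frac{\delta_a^b}{z-w},\qquad
b_a(z)c^b(w)\sim\frac{\delta_a^b}{z-w}.
\end{equation}
Both pairs have spins $(h_a,1-h_a)$ and degrees $(d_a,-d_a)$, so that
contractions preserve the degree. We denote the two systems by $F$ and $\Lambda$.
For a $W$-algebra, a monomial of spin $h$ with $m$ factors $W,\eta,b$, with $p$
factors $\xi,c$ and with $r$ derivatives has degree
\begin{equation}
2(h-p-r)\qquad\mbox{or}\qquad 2h-m-p-2r
\label{count}
\end{equation}
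for the two choices of $d_a$.

In all tensor products we allow infinite sums of definite spin, provided that
only finitely many terms lie above any given degree. Operator products never
raise the total degree, so they are defined for such sums and obey the usual
identities. Dots will always stand for terms of lower degree. A {\it charge} is
the integral of a spin-one field, taken modulo total derivatives. A
{\it similarity transformation} is conjugation by $e^R$, where $R$ is a bosonic
charge of ghost number zero and negative degree. A sequence of these with degrees
tending to $-\infty$ combines into a single one by the Campbell--Hausdorff
formula. A {\it BRST operator} for $\W$ is a nilpotent fermionic charge of ghost
number one in $\W\otimes\Lambda$ of the form
\begin{equation}
Q=\oint c^aW_a+\cdots .
\end{equation}
The usual BRST operators are of this form, by (\ref{deg}) or
(\ref{count}).\footnote{The part of $Q$ without antighosts is
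$\oint c^a\hat W_a$ with $\hat W_a=W_a+\cdots$, which is just another choice of
generators.}

We will often use the following counting argument. Suppose that a fermionic
derivation $\delta$ of a polynomial algebra replaces certain fields by partners
of the same degree. Let $\sigma$ make the reverse replacement, so that
$\nu=\{\delta,\sigma\}$ counts these fields and their partners. Then a
$\delta$-closed expression $x$ equals $\delta(\sigma\nu^{-1}x)$, apart from its
terms with $\nu=0$. The three operators commute with $\pa$, so this applies to
charges as well as to fields.

To keep track of OPEs we use test fields $\theta^a$. They have the spin,
statistics and degree of $c^a$, but carry no ghost number and have no
contractions. For any currents $X_a$ we put $X[\theta]=\oint\theta^aX_a$. Every
charge linear in $\theta$ can be written uniquely in this form. The graded
commutator with $\eta[\theta]$ will be called $\delta$. It replaces $\xi^a$ by
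$\pm\theta^a$. Hence a $\delta$-closed expression of positive order in $\theta$
is $\delta$-exact, and one of order zero is independent of $\xi$.

We now construct the matter generators when all of $\W$ is broken. Let $\A$ be
any spectator system made of gauge algebras and free fields. By a
{\it realization} of $\W$ in $\A\otimes F$ we mean a homomorphism with
$W_a\mapsto X_a=\eta_a+\cdots$.

\st{(i)}{Every gauge algebra has a realization in $F$.}

We start from $X_a=\eta_a$ and correct it order by order. Let $\phi$ replace
$W_a$ by $X_a$ in each ordered monomial, and suppose that the errors
\begin{equation}
E_{ab,k}=X_{a(k)}X_b-\phi(W_{a(k)}W_b)\qquad(k\geq0)
\end{equation}
have degree at most $d_a+d_b-n$. For $n=1$ this follows from (\ref{deg}). Then
$\phi$ respects every product $u_{(k)}v$, and also $\pa$, up to errors at least
$n$ degrees below the total degree of the factors. Indeed, a product of monomials
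is brought to ordered form by the OPEs of the generators together with the Wick
and rearrangement identities, which hold for any fields. None of these steps
raises the degree, and the same steps can be performed on the $X_a$.

The charge $P=\{W[\theta],W[\theta]\}$ has negative degree by (\ref{deg}).
Consider
\begin{equation}
E=\{X[\theta],X[\theta]\}-\phi(P)
 =\sum_{k\geq0}\frac{\pm1}{k!}\oint\pa^k\theta^a\,\theta^bE_{ab,k},
\end{equation}
and let $E_n$ be its part of degree $-n$. At this order the errors have the
exchange symmetry of an OPE, so they are recovered from $E_n$ by varying twice
with respect to $\theta$. The Jacobi identities for $X[\theta]$ and $W[\theta]$
give, up to terms of degree below $-n$,
\begin{equation}
[X[\theta],E]=-[X[\theta],\phi(P)]=-\phi([W[\theta],P])=0 .
\end{equation}
Thus $\delta E_n=0$, and the counting argument gives
$E_n=-2\,\delta y[\theta]$ with $\deg y_a=d_a-n$. Replacing $X_a$ by $X_a+y_a$
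cancels $E_n$ and changes $\phi(P)$ only below degree $-n$. The limit
$n\to\infty$ is a realization.

\st{(ii)}{Any two realizations in $\A\otimes F$ are related by a similarity
transformation.}

Suppose that they first differ by terms $y_a$ of degree $d_a-n$. Their values on
$P$ then differ only below degree $-n$. Subtracting the two relations
$\{X[\theta],X[\theta]\}=\phi(P)$ gives $\delta y[\theta]=0$. Hence
$y[\theta]=\delta R$ for a charge $R$ of degree $-n$. Conjugation by $e^{\pm R}$
removes the difference at this order, and we iterate.

From now on we identify $\W$ with a realization in $F$.

\st{(iii)}{The commutant $\Wt$ of $\W$ in $F$ is a gauge algebra with generators
$\tilde W_a=\eta_a+\cdots$. The fields and charges of $\A\otimes F$ that commute
with $\W$ are those of $\A\otimes\Wt$.}

A field $Y$ lies in the commutant precisely when $[W[\theta],Y\}=0$. Suppose
instead that this field has degree $m$. Acting once more with $W[\theta]$ gives
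$\frac12[P,Y]$, which has degree below $m$. This is because $P$ has negative
degree, and each term in a mode $u_{(k)}$, $k\geq0$, of a normal product acts
first with a nonnegative mode of one of its factors. The leading term of
$[W[\theta],Y\}$ is therefore $\delta$-closed, and equals $\delta y$ with
$\deg y=m$. We replace $Y$ by $Y-y$ and iterate. Starting from $Y=\eta_a$, for
which $m<d_a$, we obtain $\tilde W_a$.

Conversely, the leading term of a field or charge commuting with $\W$ is
$\delta$-closed, and so is independent of $\xi$. We can subtract the
corresponding expression in the $\tilde W_a$ and continue. For trivial $\A$ this
process stops, because a polynomial in $\eta$ cannot have negative degree. The
ordered monomials in the $\pa^k\tilde W_a$ thus span $\Wt$. They are independent
because their leading terms are, and (\ref{deg}) holds because the $\eta_a$ have
regular OPEs with one another. This proves (iii).

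We call $\Wt$ the {\it dual} of $\W$. By (ii) it does not depend on the
realization, and by (iii) its own dual is $\W$. The simplest example is a $U(1)$
current of level $k$, for which $W=\eta+\frac k2\pa\xi$, while
$\tilde W=\eta-\frac k2\pa\xi$ has level $-k$.

We also need a form of the quartet mechanism~\cite{KO}. Let $K$ consist of some
of the quartets $(\eta_\alpha,\xi^\alpha,b_\alpha,c^\alpha)$, and put
$\Qt=\oint c^\alpha\eta_\alpha$.

\st{(iv)}{Let $Q=Q_\A+\Qt+Y$ be a nilpotent fermionic charge of ghost number one
in $\A\otimes K$. Suppose that $Q_\A$ lies in $\A$ and has degree at most zero,
and that $Y$ has negative degree. Then a similarity transformation removes $Y$
and changes $Q_\A$ only in negative degree. The cohomology of $Q$ is that of the
new $Q_\A$ on $\A$.}

The charge $\Qt$ replaces $\xi^\alpha$ by $\pm c^\alpha$ and $b_\alpha$ by
$\pm\eta_\alpha$. Let $\sigma$ and $\nu$ be the corresponding operators. They act
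only on $K$, so $Q_0=Q_\A+\Qt$ also satisfies $\{Q_0,\sigma\}=\nu$. Absorb the
terms of $Y$ with $\nu=0$ into $Q_\A$, and let the rest have degree $-n$. The
part of $Q^2=0$ with $\nu>0$ shows that $\{Q_0,Y\}$ has degree at most $-2n$.
With $R=\sigma\nu^{-1}Y$ we therefore have, up to terms of degree at most $-2n$,
\begin{equation}
Y=[Q_0,R],\qquad e^RQe^{-R}=Q_0 .
\end{equation}
Iteration removes $Y$. After this, $\sigma\nu^{-1}$ shows that all closed fields
with $\nu>0$ are exact. The isomorphism of cohomologies is induced by the
inclusion of $\A$, so it preserves operator products.

We can now determine the BRST operators of $\W$. By a {\it character} of $\Wt$ we
mean a homomorphism $\Wt\to\mathbb C$ that preserves spin and statistics. Since
$\W\subset F$, a BRST operator $Q$ is also a charge in $F\otimes\Lambda$, with
leading term $\Qt=\oint c^a\eta_a$. By (iv) its cohomology there consists of the
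constants. Every $v\in\Wt$ commutes with $Q$, so
\begin{equation}
v=\epsilon_Q(v)+(Q\mbox{-exact})
\label{eps}
\end{equation}
defines a character $\epsilon_Q$. Similarity transformations in
$\W\otimes\Lambda$ fix $\Wt$ and do not change it.

\st{(A)}{The map $Q\mapsto\epsilon_Q$ is a one-to-one correspondence between the
BRST operators of $\W$, up to similarity, and the characters of $\Wt$.}

To prove existence, let $\epsilon$ be a character, and shift the generators so
that $\epsilon(\tilde W_a)=0$. The ordered expansions of their singular OPEs then
have no constant terms. We repeat the construction (i) for $\Wt$ in
$F\otimes\Lambda$, requiring the $X_a$ to be $\Qt$-exact. This is true of
$\eta_a$. If it is true at some stage, then $E_n$ is $\Qt$-exact, since there are
no constant terms.

Let $\sigma'$ replace $\eta_a$ by $\pm b_a$, so that $\nu'=\{\Qt,\sigma'\}$
counts only $\eta$ and $b$. Put $\Pi=\Qt\,\sigma'/\nu'$, with $\Pi=0$ when
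$\nu'=0$. Both $\Qt$ and $\sigma'$ anticommute with $\delta$, so $\Pi$ commutes
with it. An exact expression of ghost number zero comes from one containing an
antighost, so $\Pi E_n=E_n$. We may thus use the exact correction $\Pi y_a$ in
place of $y_a$, which completes the induction.

By (ii), some $e^R$ carries this exact realization into the original
$\Wt\subset F$. The nilpotent charge
\begin{equation}
Q=e^R\,\Qt\,e^{-R}
\end{equation}
then commutes with $\Wt$. By (iii) it belongs to $\W\otimes\Lambda$, and its
leading term is $\oint c^aW_a$. The $\tilde W_a$ are $Q$-exact, so
$\epsilon_Q=\epsilon$.

To prove uniqueness, let $Q_1$ and $Q_2$ have the same character $\epsilon$, and
let $Q_1-Q_2$ have degree $-n$. Nilpotency implies that its leading term is
closed under the replacement $b_a\to\pm W_a$. By the counting argument this term
is exact, up to a charge made of $c$ alone. A similarity transformation removes
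the exact part and leaves $\oint\kappa_ac^a$, where the constants $\kappa_a$
vanish unless $d_a=n$. For such $a$, the proof of (iv) gives
$\tilde W_a=[Q_2,B_a\}$ with $B_a=\pm b_a+\cdots$. Therefore
\begin{equation}
[Q_1,B_a\}=\tilde W_a\pm\kappa_a+(\mbox{terms of negative degree}).
\end{equation}
The last terms are $Q_1$-closed and, having negative degree, are exact. Thus
$\kappa_a=\mp\epsilon(\tilde W_a)=0$. Induction on $n$ completes the proof of
(A).

We turn to the comparison of two string theories. Split the labels as
$a=(i,\alpha)$, and correspondingly $F=F'\otimes F''$ and
$\Lambda=\Lambda'\otimes\Lambda''$. Let $\W'$ be a gauge algebra whose generators
$W'_i$ have the spins, statistics and degrees of the $W_i$. Let $Q$ and $Q'$ be
BRST operators for $\W$ and $\W'$. We say that the $\W'$-string is a
{\it Goldstone vacuum} of the $\W$-string if there is a homomorphism
$\rho:\W\to\W'\otimes F''$ with
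\begin{equation}
\rho(W_i)=W'_i+\cdots,\qquad\rho(W_\alpha)=\eta_\alpha+\cdots,
\label{rho}
\end{equation}
and a similarity transformation in $\W'\otimes F''\otimes\Lambda$ with
\begin{equation}
e^R\rho(Q)e^{-R}=Q'+\Qt,\qquad\Qt=\oint c^\alpha\eta_\alpha .
\label{sim}
\end{equation}
Neither $\rho$ nor $R$ depends on the matter system that realizes $\W'$.

\st{(B)}{The $\W'$-string is a Goldstone vacuum of the $\W$-string if and only if
there is a homomorphism $\iota:\Wt'\to\Wt$ with
$\iota(\tilde W'_i)=\tilde W_i+\cdots$ and
$\epsilon_{Q'}=\epsilon_Q\circ\iota$.}

Given $\iota$, its image is a realization of $\Wt'$ in $F''\otimes F'$, with
$F''$ as spectator. By (ii) we can arrange, through a similarity transformation
of $F$, that this is the original realization $\Wt'\subset F'$. Now $\W$ commutes
with $\Wt$, and hence with $\Wt'$. By (iii),
\begin{equation}
\W\subset\W'\otimes F''.
\end{equation}
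This inclusion is $\rho$, and it has the form (\ref{rho}).

Next we apply (iv) with $\A=\W'\otimes\Lambda'$. It gives
$e^R\rho(Q)e^{-R}=Q''+\Qt$, where $Q''$ is some BRST operator for $\W'$. Since
$R$ commutes with $\Wt'$, eq.~(\ref{eps}) shows that
$\epsilon_{Q''}=\epsilon_Q\circ\iota$. By (A), $Q''$ is similar to $Q'$, which
proves (\ref{sim}).

Conversely, any $\rho$ of the form (\ref{rho}), followed by $\W'\subset F'$, is a
realization of $\W$ in $F$. Its commutant contains $\Wt'$, and this inclusion is
$\iota$. If (\ref{sim}) holds, the characters agree by the same use of
(\ref{eps}). This proves (B).

Eq.~(\ref{sim}) implies the equivalence of the physical states. Let $\cal H$ be
any representation of $\W'$. We tensor it with the Fock space of
$F''\otimes\Lambda$, with the quartets in their vacuum picture, and allow
infinite sums descending in the degree of the free fields. All the operators
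above act on this space, and a matrix element between two Fock states receives
only finitely many terms. As in (iv), the quartets drop out:
\begin{equation}
H({\cal H}\otimes F''\otimes\Lambda,\ \rho(Q))\cong
H({\cal H}\otimes\Lambda',\ Q').
\label{coh}
\end{equation}
When $\cal H$ is an operator algebra, this isomorphism preserves operator
products. In the embeddings below, the unbroken generators have a common degree.
Degree is then proportional to ghost number in ${\cal H}\otimes\Lambda'$, so at
each ghost number the right hand side is the ordinary BRST cohomology, without
infinite sums.

Let us first apply these results to a linear algebra $\W_\omega$ with central
terms $\omega$. The ghost currents $W_a^{gh}$ satisfy the same algebra with
certain central terms $\omega_{gh}$. Take a second copy $\W_{\omega'}$, with
generators $U_a$ and $\omega+\omega'+\omega_{gh}=0$. The standard charge
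\begin{equation}
\hat Q=\oint c^a\left(W_a+U_a+\tfrac12W_a^{gh}\right)
\end{equation}
is nilpotent because the total central terms vanish~\cite{FGZ}. With
$\W_\omega\subset F$, its leading term is $\oint c^a(\eta_a+U_a)$.

Let $S=\sum_a\pm\oint\xi^aU_a$, with signs such that $[S,\eta_a]=-U_a$. Although
$S$ has degree zero, conjugation by $e^S$ is well defined. Indeed $S$ acts on
leading terms by $\eta_a\to-U_a$, so finitely many commutators lower the degree
of any given field. The leading term of $e^S\hat Qe^{-S}$ is $\Qt$. Since
$\W_{\omega'}$ contains no charge of ghost number one, (iv) identifies the
cohomology of $\hat Q$ with $\W_{\omega'}$. The fields $\tilde W_a$ are closed,
and their classes are $-U_a+\cdots$. Hence
\begin{equation}
\widetilde{\W_\omega}\cong\W_{-\omega-\omega_{gh}} .
\label{lin}
\end{equation}
At the critical value $\omega=-\omega_{gh}$, the dual is the algebra without
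central terms. Setting $U_a=0$ in the argument shows that the standard BRST
operator has the character $U_a\mapsto0$. An inclusion of centerless algebras
thus provides the map $\iota$ in (B), and we obtain the following.

\st{(C)}{Suppose that a subset of the generators of a linear algebra closes, up
to central terms. Then the critical string of this subalgebra is a Goldstone
vacuum of the critical string of the full algebra.}

Each algebra here carries its own critical central terms, and the broken
generators need not span a module over the subalgebra. This covers the linear
pairs of refs.~\cite{BV,BOP,HIER,OS,KST}. It also shows, for instance, that the
string based on the exceptional algebra $CK_6$~\cite{CK} is a vacuum of the $N=6$
superstring.\footnote{In ref.~\cite{BOP} only one of the three broken $N=2$
superfields is given Goldstone partners, and the remaining ghosts are discarded
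by a zero-norm argument. A footnote there anticipates a version with all the
partners and a transformation of the form (\ref{sim}). Statement (C) provides
such a version.}

We come now to the nonlinear case. The stress tensor $T_F$ of the Goldstone
fields has central charge
\begin{equation}
c_F=2\sum_a(\pm)(6h_a^2-6h_a+1),
\end{equation}
with the upper sign for bosonic generators.

\st{(D)}{If a $W$-algebra has a BRST operator, then its central charge is $c_F$,
the operator is unique up to similarity, and the bosonic string is a Goldstone
vacuum of this $W$-string. If there are no generators of spin $\frac12$ or $1$,
and $T$ is the only generator of spin $2$, then $c=c_F$ is also sufficient for a
BRST operator to exist.}

We first find a stress tensor in the dual. Put $Y=T_F-T$. Its modes $Y_{(0)}$ and
$Y_{(1)}$ annihilate $\W$, since both stress tensors generate translations and
measure spin there. Exchanging the two fields in the OPE, we see that
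$[W[\theta],Y]$ is a second derivative. The operator $\sigma\nu^{-1}$ commutes
with $\pa$, so every correction made in the proof of (iii) is also a second
derivative. We obtain a field
\begin{equation}
\tilde T=T_F-T+\pa^2Z=-\eta_T+\cdots\ \in\Wt .
\label{Tt}
\end{equation}
On $\Wt$ the modes $\tilde T_{(0)}$ and $\tilde T_{(1)}$ act as those of $T_F$.
This fixes the first two poles of $\tilde T(z)\tilde T(w)$. As all spins are
positive, the fourth pole is a number and there are no higher ones. The third
vanishes by exchange symmetry. So $\tilde T$ generates a Virasoro algebra, with
some central charge $\tilde c$. The field $Z$ has spin zero and may be taken
without constant term, so it has negative degree by (\ref{count}). Comparing the
fourth poles of $T+\tilde T$ and $T_F+\pa^2Z$ in degree zero gives
\begin{equation}
c+\tilde c=c_F .
\end{equation}

A character must annihilate all fields of positive spin, so there is at most
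one. If it exists, it annihilates $\tilde T_{(3)}\tilde T$, so $\tilde c=0$. Then
$\tilde T$ generates a centerless Virasoro algebra, which by (\ref{lin}) is the
dual of the Virasoro algebra with $c=26$. Statements (A) and (B) now give the
first part of (D).\footnote{A similarity transformation changes $T_F$ only by a
second derivative. Subtracting the relations (\ref{Tt}) of the two theories
therefore gives $\rho(T)=T_m+T_{F''}+\pa^2Z'$ for some $Z'$, where $T_m$ is the
$c=26$ stress tensor. This is the form found for $N=0\to1$ in ref.~\cite{BV}.}

For the second part, suppose that $\tilde c=0$, and let $L_n$ be the modes of
$\tilde T$. By assumption $\Wt$ has no fields of spin one, and only $\tilde T$ at
spin two. The ideal $I$ generated by $\tilde T$ is spanned by the fields
$u_{(k)}\tilde T$. If $u$ has spin $h$ and this product has spin zero, exchanging
the factors shows that it equals $\pm L_hu$. This vanishes for $h=0$. For
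$h\geq1$, $L_h$ is a sum of products of $L_1$ and $L_2$. The last operator to act
is either $L_1$ on a field of spin one or $L_2$ on a multiple of $\tilde T$, and
both give zero. Thus $I$ contains no nonzero constant. It contains every field
$v$ of spin $h>0$, since $hv=L_0v$. Hence $\Wt/I=\mathbb C$ is a character, and
(A) gives the BRST operator. This proves (D).

The principal $W$-algebra of a simple Lie algebra is freely generated at every
level, with spins one higher than the exponents~\cite{FBZ}. So (D) applies to all
of them. In particular, $W_N$ has a BRST operator precisely at
\begin{equation}
c=2(N-1)(2N^2+2N+1)=26,\ 100,\ 246,\ \ldots .
\end{equation}
This operator is a finite polynomial, because the ghosts are fermionic and
$\W\otimes\Lambda$ has only finitely many monomials of spin one. By (\ref{coh}),
every $c=26$ matter system, together with bosonic pairs of spins $(s,1-s)$ for
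$s=3,\ldots,N$, gives a vacuum of the $W_N$ string with exactly the BRST
cohomology of the bosonic string.

One might expect these embeddings to pass through a hierarchy, as they do for the
linearized algebras~\cite{KST}. We finally show that they cannot. We label
generators by their spins and use $d_n=2n-1$. By (\ref{count}), the dots in
(\ref{rho}) then allow arbitrary nonlinear and derivative terms.

\st{(E)}{For $3\leq N<M$, the $W_N$ string is not a Goldstone vacuum of the $W_M$
string.}

In the Miura realization~\cite{FL}, the generators of $W_M$ can be chosen as
$W_n=p_n+(\mbox{terms with derivatives})$, where
\begin{equation}
p_n=\sum_{j=1}^MJ_j^n,\qquad\sum_{j=1}^MJ_j=0,\qquad
J_j(z)J_l(w)\sim\kappa\,\frac{\delta_{jl}-1/M}{(z-w)^2},
\end{equation}
and $\kappa\neq0$. A singular term of $W_a(z)W_b(w)$ contains at most $a+b-2$
currents $J$. Hence the simple pole has no part free of derivatives. In the
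double pole such a part comes only from a single contraction of $p_a$ with $p_b$.
For $W_{3(1)}W_N$ it is $3N\kappa\,(p_{N+1}-p_2p_{N-1}/M)$, so
\begin{equation}
W_{3(1)}W_N=3N\kappa\,W_{N+1}+\cdots .
\end{equation}

A monomial with $m$ generators and $r$ derivatives in the pole of order $q$ thus
has $q+r\geq2$. It follows that $d'_n=2n-3$ is a second degree satisfying
(\ref{deg}), since that condition reads $2(q+r)+3m>6$ for $m\geq1$. The operator
$\sigma\nu^{-1}$ preserves $d'$ as well as $d$. By induction, the corrections to
$\eta_n$ constructed in (i) and (iii) therefore also have $d'<d'_n$. Since $\W$
and $\Wt$ commute,
\begin{equation}
(W_3-\tilde W_3)_{(1)}(W_N-\tilde W_N)=W_{3(1)}W_N+\tilde W_{3(1)}\tilde W_N .
\end{equation}
The left hand side has $d'\leq2N-2$, whereas $\eta_{N+1}$ has $d'=2N-1$. So
$\eta_{N+1}$ must cancel on the right, and
\begin{equation}
\tilde W_{3(1)}\tilde W_N=-3N\kappa\,\eta_{N+1}+\cdots .
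\label{nogo}
\end{equation}
If the map $\iota$ of (B) existed, its image would contain
$\tilde W_2,\ldots,\tilde W_N$, by induction on the spin. The leading terms of
its elements would involve only $\eta_2,\ldots,\eta_N$. This contradicts
(\ref{nogo}) and proves (E).

The question of which strings are Goldstone vacua of which has thus been reduced
to a question about subalgebras of the dual. For linear algebras, the known
hierarchies are instances of a general rule. Among the $W_N$ strings, the bosonic
string is a vacuum of all of them, but none with $N\geq3$ is a Goldstone vacuum
of a higher one.

Some questions are left open. Our currents are in general formal series in the
Goldstone fields. They terminate when the broken generators are fermionic and the
unbroken spins are positive, since there are then finitely many monomials of each
spin, but we have not tried to sum them for $W_N$. As in ref.~\cite{BOP}, the
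equivalence concerns the BRST operator, its cohomology and the operator algebra,
and we have not discussed the integration over moduli. It would also be useful to
extend the construction to algebras with relations among their generators, and to
compare the dual algebra with the duality of categories in ref.~\cite{DH}.

\end{document}
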